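\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\mt}{\widetilde{m}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\sg}{(-1)^{\ell(\sigma)}x^{L(\sigma)}}
\newcommand{\hf}[1]{\lfloor #1/2\rfloor}

\title{A short proof of the Klopsch--Voll conjecture\\
on Weyl groups of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brenti and Carnevale, conjectured by
Klopsch and Voll, that evaluates the signed generating function of the odd
length on the chessboard elements of any quotient of a symmetric group. This
function is read off from a shuffle product of alternating words in two
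letters, and the product collapses because both letters have square zero.
The same identity gives the Stasinski--Voll formula in type $B$.
\end{abstract}

\section{Introduction}

The odd length of a permutation counts its inversions between positions of
opposite parity. Klopsch and Voll \cite{KV} met this statistic while counting
non-degenerate flags in finite quadratic spaces. Their Conjecture C amounts to
a product formula for its signed distribution on the chessboard elements of a
quotient of $S_n$. Brenti and Carnevale \cite{BC} proved the formula, and
deduced from it a type $B$ conjecture of Stasinski and Voll \cite{SV1,SV2}.
Their proof shifts the connected components of the set defining the quotient
into a normal form. It then runs an induction on $n$, with cases depending on
the parity of $n$, on the last component, and on the position of the largest
or smallest entry.

Here we prove the main theorem of \cite{BC} by treating all quotients at once.
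We record the parities of the positions as an alternating word in two letters,
so that the sum over a quotient becomes a shuffle product of pieces of this
word. Each piece is a combination of at most two products of single letters.
Since a letter has square zero, at most two terms survive when the pieces are
multiplied together, and these give the formula. No normal form and no
preliminary reduction to chessboard elements is needed. The proof in type $A$
uses only the definitions.

The paper is arranged as follows. Notation and the two conjectures are in
\S 2. In \S 3 we compute shuffle products of alternating words, in \S 4 we read
off the main result, and in \S 5 we treat type $B$.

The product that we use is a case of the quantum shuffle product of Green
\cite{Gr} and Rosso \cite{Ro}. Up to normalization, our two letters generate
the positive part of quantum $\mathfrak{sl}(2|1)$ with two odd simple roots;
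see \cite{CHW} for shuffle realizations of such algebras. The action in \S 5
is analogous to the quantum shuffle module of \cite{Pr}. None of this theory is
assumed. The pairing of adjacent insertions in Lemmas \ref{letters} and
\ref{lettersB} is the cancellation used in
\cite[Propositions 3.3 and 5.3]{BC}. What is new, as far as we know, is the
passage from odd length to shuffles, after which this cancellation is needed
only for one letter and one alternating word.

Among related works, Landesman \cite{Lan} proved the type $B$ conjecture
independently, by a recursion. The formula in type $A$ is extended to a family
of descent classes in \cite{BC2}, and odd length on arbitrary Weyl groups is
studied in \cite{BC3,St}. In particular, Stembridge \cite{St} gives sufficient
conditions for the series of a quotient to be the ratio of the series of the
group to that of the parabolic subgroup. Proposition \ref{product} below is a
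factorization in that spirit, valid for every quotient of $S_n$.

\section{Preliminaries}

We write $[i,j]:=\{i,i+1,\ldots,j\}$ and $[n]:=[1,n]$, and we put
\[
\phi_k:=(1-x^2)(1-x^4)\cdots(1-x^{2k}),\qquad \phi_0:=1.
\]
Empty products equal $1$, and $n$ is always a positive integer.

An \emph{inversion} of $\sigma\in S_n$ is a pair $i<j$ with
$\sigma(i)>\sigma(j)$. The length $\ell(\sigma)$ is the number of inversions,
and the \emph{odd length} $L(\sigma)$ is the number of inversions with
$i\not\equiv j\pmod 2$. (This is the description of $L$ given in
\cite[Lemma 5.2]{KV}.) The sets of \emph{even} and \emph{odd chessboard
elements} are
\begin{align*}
C_{n,+}&:=\{\sigma\in S_n:\sigma(i)\equiv i \pmod 2 \text{ for all } i\},\\
C_{n,-}&:=\{\sigma\in S_n:\sigma(i)\not\equiv i \pmod 2 \text{ for all } i\}.
\end{align*}
The second is empty for odd $n$. Let $C_n$ be their union, and let $\chi$ take
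the value $\pm1$ on $C_{n,\pm}$.

Given $I\subseteq[n-1]$, cut $[n]$ between $i$ and $i+1$ for each
$i\in[n-1]\setminus I$. We call the resulting intervals \emph{blocks}, and
denote their sizes, from left to right, by $n_1,\ldots,n_r$. The
\emph{quotient} $S_n^I$ consists of the permutations that increase on every
block. For $X\subseteq S_n$ put $X^I:=X\cap S_n^I$, and let
\[
F^{\pm}_{n,I}:=\sum_{\sigma\in C^I_{n,\pm}}\sg .
\]
The \emph{connected components} $I_1,\ldots,I_s$ of $I$ are its maximal
intervals. They correspond to the blocks of size at least two, the block of
$I_k$ having size $|I_k|+1$. Therefore
\[
\mt:=\sum_{k=1}^s\left\lfloor\frac{|I_k|+1}{2}\right\rfloor
=\sum_{i=1}^r\hf{n_i},
\]
and $n-2\mt$ is the number of blocks of odd size. The $x^2$-multinomial
coefficient that appears in the conjecture is
\begin{equation}\label{M}
M_I:=\begin{bmatrix}\mt\\
\left\lfloor\frac{|I_1|+1}{2}\right\rfloor,\ldots,
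\left\lfloor\frac{|I_s|+1}{2}\right\rfloor\end{bmatrix}_{x^2}
=\frac{\phi_{\mt}}{D},
\qquad\text{where}\quad D:=\prod_{i=1}^r\phi_{\hf{n_i}}.
\end{equation}
We state Conjecture C of \cite{KV} in the form given to it in \cite{BC}.

\begin{con}[Klopsch--Voll]\label{conA}
Let $I\subseteq[n-1]$ and $m:=\hf{n}$. Then
\[
\sum_{\sigma\in C_n^I}\chi(\sigma)\sg=
\begin{cases}
M_I\prod_{k=\mt+1}^{m}(1-x^{2k}), & n=2m+1,\\[2pt]
M_I, & n=2m,\ \mt=m,\\[2pt]
(1+x^m)M_I\prod_{k=\mt+1}^{m-1}(1-x^{2k}), & n=2m,\ \mt<m.
\end{cases}
\]
\end{con}

The rest of this section is needed only in \S 5. The group $B_n$ consists of
the permutations of $[-n,n]$ with $\sigma(-i)=-\sigma(i)$. In this setting a
\emph{pair} is a set $\{i,j\}\subseteq[-n,n]$ with $|i|\neq|j|$, where
$\{i,j\}$ is identified with $\{-i,-j\}$. Let $N(\sigma)$ be the set of pairs
whose order is reversed by $\sigma$. The Coxeter length is
$\ell(\sigma)=|N(\sigma)|$ \cite[Proposition 8.1.1]{BB}, and the odd length
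$L(\sigma)$ of \cite{SV1,SV2} is the number of pairs in $N(\sigma)$ with
$i\not\equiv j\pmod 2$.

Given $J\subseteq[0,n-1]$, cut $[0,n]$ between $i$ and $i+1$ for each
$i\in[0,n-1]\setminus J$. The first block is $[0,p]$, where
$p:=\min([0,n]\setminus J)$. Let $n_1,\ldots,n_r$ be the sizes of the others.
The quotient $B_n^J$ consists of the elements that increase on every block.
We use the following standard fact, an immediate consequence of
\cite[Proposition 2.4.4]{BB}.

\begin{pro}\label{parabolic}
Let $J\subseteq K\subseteq[0,n-1]$, and let $R$ be the intersection of $B_n^J$
with the standard parabolic subgroup indexed by $K$. Then
$(\tau,\rho)\mapsto\tau\rho$ is a bijection $B_n^K\times R\to B_n^J$, and
$\ell(\tau\rho)=\ell(\tau)+\ell(\rho)$ for all $(\tau,\rho)\in B_n^K\times R$.
\end{pro}

In \cite{BC} the next formula is written with $M/\phi_{\mt}$ in place of
$1/\prod_i\phi_{\hf{n_i}}$, where $M$ and $\mt$ are formed from the components
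of $J$ that do not contain $0$. The two expressions agree by \eqref{M}.

\begin{con}[{Stasinski--Voll, \cite[Conjecture 1.6]{SV2}}]\label{conB}
For every $J\subseteq[0,n-1]$,
\[
\sum_{\sigma\in B_n^J}\sg=
\frac{\prod_{j=p+1}^n(1-x^j)}{\prod_{i=1}^r\phi_{\hf{n_i}}}.
\]
\end{con}

\section{Shuffling alternating words}

In this section we express the sum over a quotient as a shuffle product, and
evaluate that product.

We work in the vector space over $\mathbb Q(x)$ whose basis is the set of words
in two letters $\la,\lb$. For letters $c,d$ let
\[
t(c,d):=\begin{cases}-1,&c=d,\\ -x,&c\ne d.\end{cases}
\]
The \emph{shuffle product} $u*v$ of two words is the weighted sum of all ways
of interleaving $u$ and $v$, preserving the order within each. An interleaving
receives a factor $t(c,d)$ whenever a letter $d$ of $v$ is placed to the left
of a letter $c$ of $u$. We extend $*$ bilinearly. For instance,
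$\la*\lb=\la\lb-x\,\lb\la$, while
\begin{equation}\label{square}
\la*\la=\lb*\lb=0.
\end{equation}
The product is associative. Indeed, under any bracketing of $u_1*\cdots*u_r$,
each interleaving of $u_1,\ldots,u_r$ arises exactly once, and it receives one
factor $t(c,d)$ for every two letters that it places in the opposite order to
the concatenation $u_1\cdots u_r$.

In symbols, let $u_1,\ldots,u_r$ have as lengths the block sizes
$n_1,\ldots,n_r$ of $I$, and write $w=w_1\cdots w_n$ for their concatenation.
Then
\begin{equation}\label{shuffle}
u_1*\cdots*u_r=\sum_{\sigma\in S_n^I}
\Bigg(\prod_{i<j,\ \sigma(i)>\sigma(j)}t(w_i,w_j)\Bigg)\,\sigma w,
\end{equation}
where $\sigma w$ is the word having $w_i$ in position $\sigma(i)$.

A bar denotes the exchange of $\la$ and $\lb$, which is an automorphism of $*$.
The two \emph{alternating words} of length $n$ are
$\alpha_n:=\la\lb\la\cdots$ and $\bar\alpha_n=\lb\la\lb\cdots$.

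\begin{lem}\label{dictionary}
Write $\alpha_n=u_1\cdots u_r$, where $u_i$ has length $n_i$. Then
\[
u_1*\cdots*u_r=\sum_{\sigma\in S_n^I}\sg\,\sigma\alpha_n .
\]
The coefficients of $\alpha_n$ and $\bar\alpha_n$ in this product are
$F^+_{n,I}$ and $F^-_{n,I}$, respectively.
\end{lem}

\begin{proof}
Two letters of $\alpha_n$ differ exactly when their positions have opposite
parity, so the weight in \eqref{shuffle} is $\sg$. Moreover,
$\sigma\alpha_n=\alpha_n$ if and only if $\sigma\in C_{n,+}$, and
$\sigma\alpha_n=\bar\alpha_n$ if and only if $\sigma\in C_{n,-}$.
\end{proof}

For a nonempty word $u=c_1\cdots c_n$, let $P(u):=c_1*\cdots*c_n$ be the
product of its letters.

\begin{lem}\label{letters}
For every $k\ge0$,
\[
P(\alpha_{2k+1})=\phi_k\,\alpha_{2k+1},\qquad
P(\alpha_{2k+2})=\phi_k\,(\alpha_{2k+2}-x^{k+1}\bar\alpha_{2k+2}).
\]
\end{lem}

\begin{proof}
Let $w$ be an alternating word and $c$ a letter. The terms of $w*c$ are the
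insertions of $c$ into the gaps of $w$, including the two ends. The two gaps
next to an occurrence of $c$ in $w$ give the same word, and they have opposite
weights because $t(c,c)=-1$. As $w$ alternates, these pairs of gaps are
disjoint, and they cover every gap except an end of $w$ whose letter is not
$c$. The right end has weight $1$, and the left end has weight
$\prod_i t(w_i,c)$. Hence
\begin{gather*}
\alpha_{2k+1}*\lb=\alpha_{2k+2}-x^{k+1}\bar\alpha_{2k+2},\\
\alpha_{2k+2}*\la=\alpha_{2k+3},\qquad
\bar\alpha_{2k+2}*\la=x^{k+1}\alpha_{2k+3}.
\end{gather*}
It follows that $\alpha_{2k+1}*\lb*\la=(1-x^{2k+2})\alpha_{2k+3}$. Both
formulas now follow by induction from $P(\la)=\la$.
\end{proof}

Put $\varepsilon_n:=0$ for odd $n$, and $\varepsilon_n:=x^{n/2}$ for even $n$.

\begin{pro}\label{product}
Let $u=u_1\cdots u_r$ be an alternating word, where $u_i$ has length
$n_i\ge1$. Then
\[
\Bigg(\prod_{i=1}^r\phi_{\hf{n_i}}\Bigg)\,u_1*\cdots*u_r
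=P(u)+\varepsilon_{n_1}\cdots\varepsilon_{n_r}\,P(\bar u).
\]
\end{pro}

\begin{proof}
For $r=1$ the claim is that an alternating word $u$ of length $n$ satisfies
\begin{equation}\label{invert}
\phi_{\hf n}\,u=P(u)+\varepsilon_nP(\bar u).
\end{equation}
If $n$ is odd, this is Lemma \ref{letters} or its image under the bar. If
$n=2k+2$, the same lemma turns the right side into
\[
\phi_k(u-x^{k+1}\bar u)+x^{k+1}\phi_k(\bar u-x^{k+1}u)=\phi_{k+1}\,u.
\]

For general $r$, applying \eqref{invert} to each $u_i$ turns the left side of
the proposition into
\[
\big(P(u_1)+\varepsilon_{n_1}P(\bar u_1)\big)*\cdots*
\big(P(u_r)+\varepsilon_{n_r}P(\bar u_r)\big).
\]
The last letter of $u_i$ differs from the first letter of $u_{i+1}$. By
\eqref{square},
\[
P(u_i)*P(\bar u_{i+1})=P(\bar u_i)*P(u_{i+1})=0.
\]
So the only terms left in the expansion are the one with no factor barred and
the one with every factor barred.
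\end{proof}

\section{Main result}

The following is \cite[Theorem 4.1]{BC}. There the condition $\mt=m$ is phrased
as ``$I$ is compressed and $2m-1\in I$''. Both conditions say that every block
has even size.

\begin{thm}\label{main}
For every $I\subseteq[n-1]$,
\begin{equation}\label{plus}
F^+_{n,I}=M_I\prod_{k=\mt+1}^{\hf{(n-1)}}(1-x^{2k}).
\end{equation}
If $n=2m$, then $F^-_{n,I}=0$ when $\mt=m$, and $F^-_{n,I}=-x^mF^+_{n,I}$
otherwise.
\end{thm}

\begin{proof}
Let $X:=u_1*\cdots*u_r$ be the product in Lemma \ref{dictionary}, and let $f$
be the right side of \eqref{plus}.

If every block has even size, then $n=2\mt$ and
$\varepsilon_{n_1}\cdots\varepsilon_{n_r}=\varepsilon_n$. Proposition
\ref{product} and \eqref{invert} give $DX=\phi_{\mt}\,\alpha_n$, that is,
$X=M_I\alpha_n=f\alpha_n$.

If some block has odd size, then $\mt\le\hf{(n-1)}$, so
$f=\phi_{\hf{(n-1)}}/D$ by \eqref{M}. Proposition \ref{product} gives
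$DX=P(\alpha_n)$. By Lemma \ref{letters}, $X=f\alpha_n$ if $n$ is odd, and
$X=f(\alpha_n-x^m\bar\alpha_n)$ if $n=2m$.

In each case the theorem follows by taking the coefficients of $\alpha_n$ and
$\bar\alpha_n$.
\end{proof}

\begin{cor}
Conjecture \ref{conA} holds.
\end{cor}

\begin{proof}
Its left side is $F^+_{n,I}-F^-_{n,I}$.
\end{proof}

The reduction from the whole quotient to its chessboard elements comes out of
the same computation.

\begin{cor}\label{whole}
For every $I\subseteq[n-1]$,
\[
\sum_{\sigma\in S_n^I}\sg=F^+_{n,I}+F^-_{n,I}=
\begin{cases}
(1-x^m)F^+_{n,I},& n=2m \text{ and } \mt<m,\\
F^+_{n,I},&\text{otherwise.}
\end{cases}
\]
\end{cor}

\begin{proof}
By Lemma \ref{dictionary}, the left side is the sum of all coefficients of $X$.
We have just seen that no word other than $\alpha_n$ and $\bar\alpha_n$ occurs
in $X$.
\end{proof}

In Corollary 4.3 of the arXiv version of \cite{BC}, the factor $1-x^m$ is
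misprinted as $1+x^m$; for $n=2$ and $I=\emptyset$ the sum is $1-x$.

\section{Type $B$ quotients}

We now derive Conjecture \ref{conB} from Proposition \ref{product}, by letting
the shuffle algebra act on words.

Extend each word $w=w_1\cdots w_n$ to a palindrome by setting $w_0:=\lb$ and
$w_{-i}:=w_i$. For $\sigma\in B_n$ define $\sigma w$ by
$(\sigma w)_{\sigma(i)}=w_i$, and define linear maps on the span of the words of
length $n$ by
\[
T_\sigma(w):=\Bigg(\prod_{\{i,j\}\in N(\sigma)}t(w_i,w_j)\Bigg)\,\sigma w,
\qquad T^J:=\sum_{\sigma\in B_n^J}T_\sigma .
\]
The palindrome of $\alpha_n$ is alternating, so
$T_\sigma(\alpha_n)=\sg\,\sigma\alpha_n$. For words $u$ and $v$ of lengths
$p\ge0$ and $n-p\ge1$, put
\[
u\diamond v:=T^{[0,n-1]\setminus\{p\}}(uv),
\]
and extend $\diamond$ and concatenation bilinearly.

\begin{lem}\label{module}
Let $J\subsetneq[0,n-1]$, with $p,n_1,\ldots,n_r$ as in \S 2, and let
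$u_0,u_1,\ldots,u_r$ be words of these lengths. Then
\[
T^J(u_0u_1\cdots u_r)=u_0\diamond(u_1*\cdots*u_r).
\]
Moreover, $u_0\diamond(u_1*u_2)=(u_0\diamond u_1)\diamond u_2$.
\end{lem}

\begin{proof}
The set $N(\tau\rho)$ is the symmetric difference of $N(\rho)$ and
$\rho^{-1}N(\tau)$. If $\ell(\tau\rho)=\ell(\tau)+\ell(\rho)$, these two sets
are disjoint, and hence $T_{\tau\rho}=T_\tau T_\rho$. In the notation of
Proposition \ref{parabolic} we therefore have
$T^J=T^K\sum_{\rho\in R}T_\rho$.

Take $K=[0,n-1]\setminus\{p\}$. Then $R$ consists of the elements that fix
$[0,p]$ pointwise and permute $[p+1,n]$, increasing on each block. By
\eqref{shuffle}, $\sum_{\rho\in R}T_\rho$ sends $u_0u_1\cdots u_r$ to
$u_0(u_1*\cdots*u_r)$. Applying $T^K$ gives the first identity.

For $r=2$, take instead $K=[0,n-1]\setminus\{p+n_1\}$. The elements of $R$ now
fix the last block pointwise, and restrict to the elements of $B_{p+n_1}$ that
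define $u_0\diamond u_1$. So $\sum_{\rho\in R}T_\rho$ sends $u_0u_1u_2$ to
$(u_0\diamond u_1)u_2$, and $T^J(u_0u_1u_2)=(u_0\diamond u_1)\diamond u_2$.
\end{proof}

Let $\alpha_0$ be the empty word.

\begin{lem}\label{lettersB}
Let $p\ge0$, and let $c$ be the last letter of $\alpha_{p+1}$. Then
\[
\alpha_p\diamond c=(1-x^{p+1})\,\alpha_{p+1},\qquad \alpha_p\diamond\bar c=0.
\]
\end{lem}

\begin{proof}
Let $w=\alpha_p$ and let $d$ be a letter. An element $\sigma$ in the sum
$w\diamond d$ is determined by the place of $\sigma(p+1)$ among
$\sigma(-p)<\cdots<\sigma(p)$, that is, by one of the $2p+2$ gaps of the
palindrome $w_{-p}\cdots w_p$. Its weight is the product of $t(w_i,d)$ over the
letters to the right of the gap. Its word is obtained from $w_1\cdots w_p$ by
inserting $d$ at this gap or at its mirror image, whichever lies to the right
of $w_0$.

As in Lemma \ref{letters}, the two gaps next to an occurrence of $d$ give the
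same word with opposite weights. The palindrome alternates, and it begins and
ends with $\bar c$. So everything cancels if $d=\bar c$. If $d=c$, only the two
ends remain. Both give $\alpha_{p+1}$, and their weights are $1$ and
$(-1)^p(-x)^{p+1}=-x^{p+1}$.
\end{proof}

\begin{thm}
Conjecture \ref{conB} holds.
\end{thm}

\begin{proof}
If $p=n$, both sides equal $1$. Otherwise write $\alpha_n=\alpha_pu$ and
$u=u_1\cdots u_r$, where $u_i$ has length $n_i$. By Lemma \ref{module}, the
letters of a product act one at a time, so Lemma \ref{lettersB} gives
\[
\alpha_p\diamond P(u)=\prod_{j=p+1}^n(1-x^j)\;\alpha_n,\qquad
\alpha_p\diamond P(\bar u)=0.
\]
By Lemma \ref{module} and Proposition \ref{product},
\[
\sum_{\sigma\in B_n^J}\sg\,\sigma\alpha_n
=\alpha_p\diamond(u_1*\cdots*u_r)
=\frac{\prod_{j=p+1}^n(1-x^j)}{\prod_{i=1}^r\phi_{\hf{n_i}}}\;\alpha_n .
\]
Summing the coefficients of all words completes the proof.
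\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter
Groups}, Graduate Texts in Mathematics 231, Springer, New York, 2005.

\bibitem{BC} F. Brenti and A. Carnevale, Proof of a conjecture of Klopsch-Voll
on Weyl groups of type $A$, \emph{Trans. Amer. Math. Soc.} 369 (2017),
7531--7547; arXiv:1707.01002.

\bibitem{BC2} F. Brenti and A. Carnevale, Odd length: odd diagrams and descent
classes, \emph{Discrete Math.} 344 (2021); arXiv:1707.00987.

\bibitem{BC3} F. Brenti and A. Carnevale, Odd length in Weyl groups,
\emph{Algebr. Comb.} 2 (2019), 1125--1147.

\bibitem{CHW} S. Clark, D. Hill and W. Wang, Quantum shuffles and quantum
supergroups of basic type, arXiv:1310.7523.

\bibitem{Gr} J. A. Green, Quantum groups, Hall algebras and quantized shuffles,
in \emph{Finite Reductive Groups (Luminy, 1994)}, Progr. Math. 141,
Birkh\"auser, 1997, 273--290.

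\bibitem{KV} B. Klopsch and C. Voll, Igusa-type functions associated to finite
formed spaces and their functional equations, \emph{Trans. Amer. Math. Soc.}
361 (2009), 4405--4436.

\bibitem{Lan} A. Landesman, Proof of Stasinski and Voll's hyperoctahedral group
conjecture, arXiv:1408.7105.

\bibitem{Pr} T. Prze\'zdziecki, Representations of orientifold
Khovanov--Lauda--Rouquier algebras and the Enomoto--Kashiwara algebra,
arXiv:2110.01473.

\bibitem{Ro} M. Rosso, Quantum groups and quantum shuffles, \emph{Invent.
Math.} 133 (1998), 399--416.

\bibitem{SV1} A. Stasinski and C. Voll, A new statistic on the hyperoctahedral
groups, \emph{Electron. J. Combin.} 20 (2013); arXiv:1303.0990.

\bibitem{SV2} A. Stasinski and C. Voll, Representation zeta functions of
nilpotent groups and generating functions for Weyl groups of type $B$,
\emph{Amer. J. Math.} 136 (2014), 501--550.

\bibitem{St} J. R. Stembridge, Sign-twisted Poincar\'e series and odd inversions
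in Weyl groups, \emph{Algebr. Comb.} 2 (2019), 621--644.

\end{thebibliography}
\end{document}
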